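\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\begin{document}

\begin{center}
{\large\bf Inhomogeneous Reptation of Polymers Beyond Mean Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the drift velocity of a long polymer that is dragged through a gel by a bead attached at an arbitrary position. In the model of Richardson and Sch\"utz, so far treated by a mean-field closure and by simulation, we prove one asymptotically exact equation for the velocity, valid uniformly in the position and mobility of the bead. For a bead of fixed mobility near the centre of a chain of $L$ links, the leading correction to the velocity has relative size $\sqrt{\ln L/L}$, rather than the mean-field $L^{-1/2}$. It does not depend on the mobility and is given by an explicit Gaussian integral. As an application we obtain the smallest ratio of lengths that magnetophoresis with randomly placed beads can resolve.
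\end{abstract}

\section{Introduction}

Constant-field gel electrophoresis sorts DNA by length only up to a certain size, beyond which all molecules drift at the same speed. Barkema and Sch\"utz \cite{BS} proposed to avoid this band collapse by pulling on a magnetic bead fixed to one end of the chain. Their setting is the reptation picture \cite{dG} in the lattice form of Rubinstein and Duke \cite{Ru,Du}. The end-pulled chain has since been examined in detail \cite{DCL,LD}.

In practice a bead may bind anywhere along the chain. Richardson and Sch\"utz \cite{RS} modelled this by letting the beaded segment drag a hernia out of the confining tube. Chains of equal length then form a band of velocities, and two lengths can be told apart only if their bands are disjoint. These authors computed the bands by neglecting the correlation between the two links next to the bead. They concluded that a mobile bead separates lengths whose ratio exceeds two, and that slower beads resolve smaller ratios. To our knowledge this has remained the only calculation for an interior bead.

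The approximation is least secure for a bead near the centre, which is the case that fixes the fast edge of a band. Each step of the bead consumes one unit of stored length from each arm. The problem is therefore one of two diffusing species that annihilate at a single point, and work on such reactions suggests two reasons for mean-field theory to fail:
\begin{itemize}
\item O'Shaughnessy and Vavylonis \cite{OV} found that the rate constant of an interfacial reaction acquires a logarithmic correction in one dimension. Their derivation rests on postulated bounds for three-body correlations.
\item Barkema, Howard and Cardy \cite{BHC} argued, with support from simulations, that the density difference at a steady reaction front has Gaussian fluctuations with a logarithmically large variance.
\end{itemize}
The rigorous results of Chen and Fan \cite{CF} concern a different limit, in which many independent particles react weakly at an interface and the mean-field boundary condition survives.

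Below we prove that both effects occur in the polymer problem and that they have the same size. We also find how they combine, which gives equation (\ref{main}) for the velocity. No closure or assumption on correlations is used. Section 4 draws the consequences for separation.

\section{The Model and its Microscopic Properties}

The chain has $L+1$ reptons. The bead sits on repton $k+1$, and by symmetry $1\le k\le L/2$. Each of the $L$ links is either taut (a particle, $A$) or slack (a hole, $0$). The moves of \cite{RS} are
\[
\begin{array}{ll}
A0\leftrightarrow 0A & \mbox{with rate $1$ on every bond except $(k,k+1)$,}\\
00\to AA & \mbox{with rate $r$ on the bond $(k,k+1)$,}\\
0\to A,\quad A\to 0 & \mbox{with rates $\alpha$ and $\beta$ at sites $1$ and $L$.}
\end{array}
\]
The second move is a step of the bead, and we call it a \emph{reaction}. Its mean frequency $C$ in the steady state is the drift velocity in lattice units. Put
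\[
\gamma=\alpha+\beta,\qquad a=\beta/\gamma,\qquad b=1/\gamma-1,\qquad m=L-k .
\]
We fix $\alpha,\beta>0$ with $\gamma\ge1$, which covers all the choices made in \cite{RS}. We take $0<r\le1$, since a hernia forms no faster than a repton diffuses.

It is convenient to follow the holes and to number sites outwards from the bead. The hole occupations are $\xi_1,\dots,\xi_k$ in arm A and $\zeta_1,\dots,\zeta_m$ in arm B. The number of reactions in $(t,t']$ is $J(t,t']$, and their instantaneous rate is $j=r\xi_1\zeta_1$.

We realise the dynamics with Poisson clocks, as in the stirring construction \cite{Li}. The clock of a bond swaps the contents of its two sites, and following these swaps defines \emph{tracks}. At rate $\gamma$ the track at an outer end is replaced by a new one, which carries a hole with probability $a$. When the clock of the bead rings and both innermost tracks carry holes, the two holes are removed. This construction gives two exact comparisons.

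\medskip\noindent
(A) \emph{With the clocks fixed, putting one more hole on a track raises the number of reactions up to any given time by $0$ or $1$.}

Run the two systems together. While they differ, there are only two possibilities. Either the richer system has one surplus hole and the counts agree, or it lacks one hole in the other arm and has made one more reaction. A reaction that occurs in only one system turns each situation into the other. The difference in counts is frozen once the track concerned ends. This is the usual second-class particle coupling.

\medskip\noindent
(B) \emph{$C$ does not increase when either arm is lengthened.}

Use the same clocks on the common bonds. Let the reservoir clock of the shorter arm be the clock of the next bond in the longer arm, together with an independent clock of rate $\gamma-1$. The tracks of the shorter arm are then pieces of those of the longer arm, filled independently. Pieces outside the shorter arm never meet the bead.

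Fix a finite time interval, fill each track present at its start with probability $a$, and make the cuts one at a time. Holding everything else fixed, let $J_0,J_1,J_2,J_{12},J_w$ be the numbers of reactions when a hole is put on neither piece, on the first, on the second, on both, or on the uncut track. If the hole on the uncut track reacts before the cut then $J_w=J_1$, and otherwise $J_w=J_2$. The cut changes the mean count by
\[
a^2(J_{12}-J_w)+a(1-a)(J_1+J_2-J_w-J_0),
\]
which is non-negative by (A). Letting the interval grow proves (B).

\section{The Currents}

In the steady state the density profiles are exactly linear. With $p=\E\xi_1$ and $q=\E\zeta_1$ we have $\E\xi_x=p+(x-1)C$, $\E\zeta_y=q+(y-1)C$, and
\begin{equation}\label{pq}
p=a-(k+b)C,\qquad q=a-(m+b)C,\qquad C=r\,\E\xi_1\zeta_1 .
\end{equation}
The closure of \cite{RS} is $C=rpq$. Equivalently, $p+q=\sqrt{d^2+4C/r}$, where $d=p-q=(L-2k)C$. To state the correct relation, let $Z$ be a standard Gaussian variable and put
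\[
\mu=\frac1r+\frac{\ln L}{\pi},\qquad \sigma^2=\frac{2}{\pi}\,C\ln L,\qquad s=\min\bigl(1,\sqrt{\mu/L}\bigr).
\]

\medskip\noindent
{\bf Theorem.} \emph{Let $C_*$ be the positive root of the following equation for $C$:}
\begin{equation}\label{main}
2a-(L+2b)C=\E\sqrt{\bigl((L-2k)C+\sigma Z\bigr)^2+4\mu C}\,.
\end{equation}
\emph{Then the true current is $C_*(1+o(s))$ as $L\to\infty$, uniformly in $1\le k\le L/2$ and $0<r\le1$.}

\medskip
The root is unique because the left side decreases with $C$ and the right side increases. Deleting $\ln L$ from $\mu$ and $\sigma$ gives back the mean-field equation. For a central bead $p+q$ is itself of order $s$, so the theorem fixes the leading finite-size correction exactly.

The rest of this section is the proof. Its main step is to show that the smoothed densities on the two sides of the bead have a Gaussian difference but a non-fluctuating product. It suffices to argue along subsequences, and so to treat three cases:
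\begin{itemize}
\item $s\to0$ and $m-k=O(sL)$ (section 3.4);
\item $s\to0$ and $m-k\gg sL$ (section 3.5);
\item $s$ bounded away from zero (section 3.5).
\end{itemize}
We write $\lesssim$ for an inequality up to a constant factor, and $(f,g)=\sum_xf(x)g(x)$. The process is stationary on the whole time axis, and $\E_0$ is the expectation given its history up to time $0$.

\subsection{Smoothed densities}

Consider one arm, of length $\ell$, in the notation of arm A. Superscripts A and B will distinguish the arms when necessary. Let $\Delta$ generate the walk on $\{1,\dots,\ell\}$ that jumps to each neighbour at rate $1$ and is killed at rate $\gamma$ at $\ell$. Put $f_u=e^{u\Delta}\delta_1$ and $K(u)=f_u(1)$. Then $K$ is a positive combination of decaying exponentials, and $\int_0^\infty K=\ell+b$.

Let $\nabla f(x)=f(x)-f(x+1)$, with $f(\ell+1)=0$. The differences $\nabla f_u$ obey a linear system with non-negative couplings, so $f_u$ is non-increasing in $x$.

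Since $\gamma\ge1$, $f_u$ is at most the kernel of the reflected walk on the half-line, whose return probability is $K_\infty(u)\sim(\pi u)^{-1/2}$. It is at least the kernel of that walk killed on reaching $\ell$. The standard random walk estimates therefore give
\begin{equation}\label{ker}
\begin{gathered}
K(u)\lesssim u^{-1/2},\qquad 0\le K_\infty(u)-K(u)\lesssim \sqrt u/\ell^2,\\
1-(f_u,1)\lesssim u/\ell^2,\qquad f_u(x)\lesssim u^{-1/2}e^{-x/\sqrt u}\quad(u\ge1).
\end{gathered}
\end{equation}
In the $\ell^2$ norm, $\|\nabla f_u\|^2\le-K'(2u)$ and $\|\Delta f_u\|^2=K''(2u)$. Also $\max(\nabla f_u)^2\lesssim\|\nabla f_u\|\,\|\Delta f_u\|$. Complete monotonicity of $K$ then yields
\begin{equation}\label{grad}
\|\nabla f_u\|^2\lesssim u^{-3/2},\qquad 0\le\nabla f_u\lesssim u^{-1}.
\end{equation}

Define the smoothed density $X_u=a+(f_u,\xi-a)\in[0,1]$, and likewise $Y_u$ in arm B. It is the value that $\xi_1$ would have on average a time $u$ later if reactions were switched off. Its mean is $p+C\int_0^uK=p+O(C\sqrt u)$.

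The occupations obey $d\xi=\Delta(\xi-a)\,dt-\delta_1\,dJ+dM$, where $M$ is the martingale of the swaps and reservoir moves. Hence $X_u=H_u+N_u$, with
\begin{equation}\label{HN}
H_u(t)=a-\int_{-\infty}^tK(u+t-t')\,dJ(t'),\qquad
N_u(t)=\int_{-\infty}^t\bigl(f_{u+t-t'},dM(t')\bigr).
\end{equation}
The predictable bracket of $(f,M)$ grows at the rate
\[
\Gamma(f)=\sum_{x<\ell}(\xi_x-\xi_{x+1})^2\nabla f(x)^2+\gamma f(\ell)^2(\xi_\ell+a-2a\xi_\ell).
\]
Write $\rho=\E\xi$, so that $\Delta(\rho-a)=C\delta_1$. Dropping the negative cross terms and summing by parts, we find $\E\Gamma(f)\le\bar\Gamma(f)$, where
\begin{equation}\label{Gbar}
\bar\Gamma(f)=\sum_{x<\ell}(\rho_x+\rho_{x+1})\nabla f(x)^2+\gamma f(\ell)^2(\rho_\ell+a)
=Cf(1)^2-2(\rho f,\Delta f).
\end{equation}
For $f=e^{v\Delta}g$ the last term is $-\partial_v(\rho,f^2)$, and so it integrates exactly. Moreover $(\rho,f_u^2)\le K(u)\E X_u\lesssim p/\sqrt u+C$ for $u\ge1$. Taking $g=f_u-f_{u'}$ and $g=f_u$ gives, for $1\le u\le u'\le\infty$ and with $N_\infty=0$,
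\begin{equation}\label{noise}
\E\bigl(N_u(0)-N_{u'}(0)\bigr)^2+\E\bigl(N_u(0)-N_{u'}(u-u')\bigr)^2
\lesssim \frac{p}{\sqrt u}+C+C\int_u^{u'}K^2 .
\end{equation}
The integral is $O(\ln(u'/u))$. It is also $O(\ln L)$, because $\int_{L^2}^\infty K^2\le K(L^2)(\ell+b)\lesssim1$.

We also need the familiar equation \cite{Sp} for the covariance $\chi(x,y)$ of $\xi_x$ and $\xi_y$, $x<y$:
\[
\partial_t\chi=\Delta^{(2)}\chi-\delta_{y,x+1}(\E\xi_x-\E\xi_y)^2 .
\]
Here $\Delta^{(2)}$ generates two mutually excluding walkers, killed at rate $\gamma$ at $\ell$. The equation holds when $x>1$, and for all $x$ if reactions are switched off. The maximum principle has two consequences. Without reactions, and from a fixed initial configuration, distinct sites are negatively correlated. In the steady state with reactions,
\begin{equation}\label{two}
\E\xi_x\xi_y\le\rho_x\rho_y+p\qquad(x\ne y).
\end{equation}

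\subsection{The response of an arm}

Fix a smoothing time $\tau$, and write $H=H_\tau$, $\varepsilon=K(\tau)$ and $R=\int_\tau^\infty K$. The transform $\hat K(z)=\int_0^\infty e^{-zu}K(\tau+u)\,du$ is a sum of simple fractions with positive weights. Its zeros interlace its poles, so the poles of $1/\hat K$ are simple and negative, with negative residues. Thus
\[
\frac1{\hat K(z)}=\frac z\varepsilon+\frac1R+\int_0^\infty(1-e^{-zu})\,\nu(u)\,du,\qquad \nu\ge0,
\]
and the convolution in (\ref{HN}) can be inverted:
\begin{equation}\label{inv}
\frac{dH}{\varepsilon}=-dJ+\Bigl[\frac{a-H(t)}{R}+\int_0^\infty\nu(u)\bigl(H(t-u)-H(t)\bigr)du\Bigr]dt .
\end{equation}
For $1\le\tau\le T\ll\ell^2$, (\ref{ker}) gives $\hat K(1/T)\gtrsim\sqrt T$, so that
\begin{equation}\label{nu}
\frac1{\varepsilon T}+\frac1R+\int_0^\infty\nu(u)\min(1,u/T)\,du\lesssim T^{-1/2}.
\end{equation}
For such $T$, integrating (\ref{inv}) over $(0,T]$ and subtracting the mean gives
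\begin{equation}\label{flux}
\E\bigl|J(0,T]-CT\bigr|\lesssim\sqrt T\;\E|H-\E H| .
\end{equation}

The positivity of $\nu$ also gives a maximum principle, of the kind known for Volterra equations with completely positive kernels \cite{CN}. Let $G(t)$ be a bounded stationary functional of the history that is Lipschitz in $t$. Put $w=H-G$, and let $\psi$ be a non-decreasing Lipschitz function. Then
\begin{equation}\label{max}
\E\bigl[j\,\psi(w-\varepsilon)\bigr]\le\E\Bigl[\psi(w)\Bigl(\frac{a-H}{R}+\mathcal KG\Bigr)\Bigr],
\end{equation}
where $\mathcal KG(t)=\int\nu(u)(G(t-u)-G(t))\,du-G'(t)/\varepsilon$.

To see this, let $\Psi'=\psi$ and use (\ref{inv}) in the stationarity condition for $\E\Psi(w)$. By convexity, a reaction lowers $\Psi(w)$ by at least $\varepsilon\psi(w-\varepsilon)$. The memory term has the favourable sign, because
\[
\E\bigl[\psi(w(t))\,(w(t-u)-w(t))\bigr]\le\E\Psi(w(t-u))-\E\Psi(w(t))=0 .
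\]
All these expectations are finite, since $J$ is dominated by a Poisson process.

\subsection{The rate of reaction}

In the absence of reactions $X_{u-t}(t)Y_{u-t}(t)$ is a martingale for $0\le t\le u$. Accounting for its drop at each reaction gives
\begin{equation}\label{pair}
\begin{split}
X_uY_u(0)={}&\E_0\,\xi_1\zeta_1(u)+\E_0\int_0^u K^{\rm A}K^{\rm B}(u-t)\,dJ(t)\\
&+\E_0\int_0^u\bigl[K^{\rm A}(u-t)Y_{u-t}(t)+K^{\rm B}(u-t)X_{u-t}(t)\bigr]dJ(t),
\end{split}
\end{equation}
where the densities are taken just after the reaction. This is the two-body relation of \cite{OV}. When both arms have length of order $L$, (\ref{ker}) shows that
\begin{equation}\label{mu}
\frac1r+\int_0^LK^{\rm A}K^{\rm B}=(1+o(1))\mu .
\end{equation}
The first line of (\ref{pair}) therefore describes a reaction with rate constant $1/\mu$.

The second line contains the three-body terms. They are non-negative, and we can bound them from above after removing most of the holes. Let $n=\lfloor\mu^{5/8}\rfloor$. A \emph{pruned} system, marked by tildes, starts with at most $n$ holes in each arm and receives none from the reservoirs. For it, (\ref{pair}) holds with $\tilde X_u=(f^{\rm A}_u,\tilde\xi)$ and $\tilde Y_u=(f^{\rm B}_u,\tilde\zeta)$. We claim that for fixed $\delta\in(0,1)$, uniformly in the initial configuration,
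\begin{equation}\label{pruned}
(1+o(1))\,\mu\,\E_0\tilde J(0,L]\ge\int_{\delta L}^L\tilde X_u\tilde Y_u(0)\,du-o(1).
\end{equation}

Integrate (\ref{pair}) over $\delta L\le u\le L$. By (\ref{mu}) the first line contributes at most $(1+o(1))\mu\,\E_0\tilde J(0,L]$. In the second line put $v=u-t$ and $v_0=L/\mu^4$.

For $v\ge v_0$ we use $\tilde X_v\le nK^{\rm A}(v)$ and $\tilde Y_v\le nK^{\rm B}(v)$. This range contributes $O(n\ln\mu)\,\E_0\tilde J(0,L]$, and $n\ln\mu=o(\mu)$.

For $v<v_0$ we have $t\ge\delta L/2$. Switching off reactions only adds holes, makes the arms independent, and makes distinct sites negatively correlated. Hence
\[
r\,\E_0\Bigl[\tilde\zeta_1\tilde\xi_1\sum_{x>1}f^{\rm A}_v(x)\tilde\xi_x\Bigr](t)\le n^3K^{\rm B}(t)K^{\rm A}(t)K^{\rm A}(t+v)\lesssim n^3L^{-3/2},
\]
and similarly with the arms exchanged. This range contributes $O(L\sqrt{v_0}\,n^3L^{-3/2})=O(\mu^{-1/8})$, which proves (\ref{pruned}).

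\subsection{A mobile bead near the centre}

Suppose that $s\to0$ and $m-k=O(sL)$. From (\ref{pq}), $C\lesssim1/L$ and $d\lesssim s$. We use the scales
\[
\tau=L\sqrt\mu,\qquad \omega=\min(s^{-1/4},\mu^{1/4}),\qquad T_*=\omega s^2L^2,\qquad \Lambda=\omega^{1/4}.
\]
Here $\omega\to\infty$ and $L\ll\tau\ll T_*\ll sL^2$. We do not yet know that $p$ and $q$ are small. We therefore put $P=p+q+s$, and write $U\simeq V$ when $\E|U-V|=o(P)$. Fix $0<\delta<1/2$.

\paragraph{Preliminary estimates.}
Note that $s\sqrt L=\sqrt\mu\to\infty$ and $(\ln\mu)/L=o(s^2)$. In each arm (\ref{noise}) then gives
\begin{equation}\label{Nest}
\E N_\tau^2\lesssim P/\sqrt\tau+s^2,\qquad N_\tau(t-v)\simeq N_\tau(t)\quad(0\le v\le T_*),
\end{equation}
and also $N_u\simeq N_\tau$ for $\delta L\le u\le L$. The difference $H_\tau-H_u$ is non-negative, with mean $O(C\sqrt\tau)=o(s)$. Thus, uniformly in $\delta L\le u\le L$,
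\begin{equation}\label{Xu}
X_u\simeq X_\tau,\qquad Y_u\simeq Y_\tau .
\end{equation}
Since $\E|H_\tau|\le\E X_\tau+\E|N_\tau|\lesssim P$, (\ref{flux}) becomes
\begin{equation}\label{flux2}
\E|J(0,T]-CT|\lesssim P\sqrt T\qquad(\tau\le T\ll L^2).
\end{equation}

Next we show that the two arms respond almost identically to the reactions:
\begin{equation}\label{HH}
H^{\rm A}_\tau-H^{\rm B}_\tau\simeq d .
\end{equation}
The left side has mean $d+o(s)$. It is the convolution of $dJ$ with $D(t)=K^{\rm B}(\tau+t)-K^{\rm A}(\tau+t)$, extended by zero for $t<0$. Both $K^{\rm A}$ and $K^{\rm B}$ dominate the return probability of the walk killed on reaching $k$, whose integral is $k-1$. Hence $\int|D|\le m-k+2\lesssim sL$.

For $0\le v\le T_*$, use (\ref{ker}) at times below $2sL^2$ and the monotonicity of $K$ at later times. This gives
\[
\int|D(t)-D(t-v)|\,dt\lesssim s^{3/2}L+\frac{T_*}{\sqrt{sL^2}}=o(sL).
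\]
We may therefore replace $dJ$ by its moving average over a time $T_*$, at a cost $o(s)$ in mean. By (\ref{flux2}), the remaining fluctuation has mean size $O(sL\,P/\sqrt{T_*})=O(P/\sqrt\omega)$. This proves (\ref{HH}).

\paragraph{An upper bound on the densities.}
Let $\bar N$ be $N_\tau$ clipped to the interval $[-\Lambda s,\Lambda s]$. Then $\bar N\simeq N_\tau$, by (\ref{Nest}) and $|N_\tau-\bar N|\le N_\tau^2/(\Lambda s)$. Define $X^*,Y^*>0$ by
\[
X^*-Y^*=d+\bar N^{\rm A}-\bar N^{\rm B},\qquad X^*Y^*=\kappa,\qquad \kappa=2a(1+3\delta)s^2 .
\]
Both are $O(\Lambda s)$, and both are Lipschitz functions of the two noises. Let $G(t)$ be the average of $X^*-\bar N^{\rm A}$ over $[t-T_*,t]$, and put $w=H^{\rm A}_\tau-G$. By (\ref{Nest}), $G\simeq X^*-\bar N^{\rm A}$. With (\ref{HH}) this gives
\begin{equation}\label{w}
X_\tau\simeq X^*+w,\qquad Y_\tau\simeq Y^*+w .
\end{equation}

We have $|G|\lesssim\Lambda s=o(1)$ and $|G'|\lesssim\Lambda s/T_*$. So (\ref{nu}) gives $|\mathcal KG|\lesssim\Lambda s/\sqrt{T_*}=o(1/L)$. Apply (\ref{max}) to arm A with $\psi(w)=w_+=\max(w,0)$. Since $R\sim L/2$, and $H>G$ whenever $w>0$, we obtain
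\begin{equation}\label{up}
\E\int_0^Lw_+(t)\,dJ(t)\le(2a+o(1))\,\E w_+ ,
\end{equation}
where $w(t)$ is taken just after the reaction.

We now bound the left side from below. Up to the $n$th reaction in $(0,L]$, (\ref{HN}) shows that $w(t)\ge w(0)-\eta$, with $\eta=n\varepsilon+O(\Lambda sL/T_*)=o(s)$. At time $0$, prune the system by keeping only the $n$ holes nearest the bead in each arm. By (A), $\tilde J(0,L]\le\min(n,J(0,L])$. Therefore
\begin{equation}\label{low}
\E\int_0^Lw_+\,dJ\ge\E\bigl[(w(0)-\eta)_+\,\E_0\tilde J(0,L]\bigr].
\end{equation}

Pruning costs little density. If $\tilde X_u<X^*$, then every discarded hole has $f_u(x)\le X^*/n$, because $f_u$ is non-increasing. So $\tilde X_u\ge\min(X^*,X_u-e_u)$, where
\[
e_u=a\bigl(1-(f_u,1)\bigr)+\sum_x\xi_x\sqrt{f_u(x)X^*/n}\,.
\]
For $\delta L\le u\le L$, (\ref{ker}) gives $\E e_u\lesssim1/L+(\Lambda\sqrt\mu/n)^{1/2}P=o(P)$. The same holds in arm B.

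Combine this with (\ref{Xu}) and (\ref{w}). There are variables $e'_u\ge0$, with mean $o(P)$ uniformly in $u$, such that $w\ge e'_u$ implies $\tilde X_u\tilde Y_u\ge\kappa$. Consequently
\[
(w-\eta)_+\tilde X_u\tilde Y_u\ge\kappa\,(w_+-\eta-e'_u).
\]
Since $\kappa L/\mu=2a(1+3\delta)$, (\ref{pruned}) shows that (\ref{low}) is at least
\[
\bigl(2a(1-\delta)(1+3\delta)-o(1)\bigr)\E w_+-o(P).
\]
As $(1-\delta)(1+3\delta)>1$, comparison with (\ref{up}) forces $\E w_+=o(P)$. By (\ref{w}),
\begin{equation}\label{bar}
\E(X_\tau-X^*)_++\E(Y_\tau-Y^*)_+=o(P).
\end{equation}

In particular $p+q\le\E(X^*+Y^*)+o(P)\le O(s)+o(P)$. Hence $P\lesssim s$, and $C\sim2a/L$ by (\ref{pq}). The variables $X^*/s$ and $Y^*/s$ now have bounded second moments, so $X_\tau/s$ and $Y_\tau/s$ are uniformly integrable. Pass to a subsequence along which they converge jointly in law, to $(\hat X,\hat Y)$, and along which $d/s\to\hat d$ and $\sigma/s\to\hat\sigma$. Since $\delta$ was arbitrary, (\ref{bar}) gives
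\begin{equation}\label{le}
\hat X\hat Y\le2a\quad\mbox{almost surely.}
\end{equation}

\paragraph{The difference is Gaussian.}
We show that $\hat X-\hat Y$ has the law of $\hat d+\hat\sigma Z$. By (\ref{HH}), this is a statement about $N^{\rm A}_\tau-N^{\rm B}_\tau$. If $\hat\sigma=0$ it follows from (\ref{noise}), so assume that $\mu$ is of order $\ln L$.

The two noises are terminal values of orthogonal martingales. By (\ref{grad}) their jumps are $O(1/\tau)=o(s)$. The martingale central limit theorem \cite{He} says that a martingale with uniformly vanishing jumps, whose predictable bracket converges in probability to a constant, ends at an asymptotically Gaussian value with that variance.

In each arm the bracket is $\int_\tau^\infty\Gamma(f_u)\,du$, with $\Gamma(f_u)$ evaluated at time $\tau-u$. By (\ref{Gbar}) and (\ref{ker}),
\[
\int_\tau^\infty\bar\Gamma(f_u)\,du=(\rho,f_\tau^2)+C\int_\tau^\infty K^2=\frac C\pi\ln\frac{L^2}{\tau}+o(s^2)=\frac{\sigma^2}2+o(s^2).
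\]
It remains to replace $\Gamma$ by $\bar\Gamma$. The range $u>L^2$ contributes $O(1/L)$ to the mean of both. For $\tau\le u\le L^2$, let $g(x)$ be the sum of $(\nabla f_u)^2$ over the bonds adjacent to $x$. Then
\[
\Gamma(f_u)-\bar\Gamma(f_u)=(g,\xi-\rho)-2\sum_{x<\ell}\xi_x\xi_{x+1}\nabla f_u(x)^2+O(u^{-2}).
\]
Summation by parts and (\ref{grad}) give $\sum x(\nabla f_u)^2\lesssim u^{-1}$ and $\sum x^2(\nabla f_u)^2\lesssim u^{-1/2}$. By (\ref{two}), the middle term therefore has mean $O(su^{-3/2}+C^2u^{-1/2})$.

For the first term, let $\phi_v$ be the evolution of $g$ under $\Delta$ on the sites $x\ge2$, with the boundary condition $\phi_v(1)=0$. Reactions then drop out, and
\[
(g,\xi(0)-\rho)=g(1)(\xi_1(0)-p)+\int_0^\infty\phi_v(2)\bigl(\xi_1(-v)-p\bigr)dv+\int_{-\infty}^0(\phi_{-t},dM(t)).
\]
We have $\E|\xi_1-p|\le2p$. Also $\int\phi_v(2)\,dv\le\sum_{x\ge2}g(x)$, since a walk is absorbed at site $1$ with probability at most one. By (\ref{Gbar}), the last integral has variance at most $(\rho,g^2)\lesssim u^{-2}(pu^{-3/2}+C/u)\lesssim s^2u^{-3}$. So $\E|(g,\xi-\rho)|\lesssim su^{-3/2}$.

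After integration over $u$ the total error is $O(s/\sqrt\tau+1/L)=o(s^2)$, as required.

\paragraph{The upper bound is attained.}
Fix constants $c_1,c_2,c_3\ge1$, and put $T=c_1\mu L$. In this paragraph the implied constants do not depend on them, once $L$ is large. Let $\mathcal E$ be the event that $X_v(0)\le c_2s$ and $Y_v(0)\le c_2s$ for all $v\in[T,3T]$. By (\ref{ker}), the supremum of $X_v$ or $Y_v$ over this range has mean $O(s+C\sqrt T)=O(\sqrt{c_1}\,s)$. So $\mathcal E$ fails with probability $O(\sqrt{c_1}/c_2)$.

Apply (\ref{pair}) with $u=\tau$, starting from each time $t\in[T-\tau,2T]$, and discard its second line. Integrating over $t$ and using (\ref{mu}) and (\ref{flux2}), we get
\[
\begin{split}
\int_{T-\tau}^{2T}\E\bigl[X_\tau Y_\tau(t)\,1_{\mathcal E}\bigr]dt&\ge(1-o(1))\,\mu\,\E\bigl[J(T,2T]\,1_{\mathcal E}\bigr]\\
&\ge Ts^2\bigl[2a-O(\sqrt{c_1}/c_2)-O(1/\sqrt{c_1})-o(1)\bigr].
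\end{split}
\]

To pass to the limit on the left we need a moment bound. Switch off reactions after time $0$, which can only increase the densities and makes the arms independent. On $\mathcal E$, the conditional mean of $X_\tau(t)$ is then $X_{\tau+t}(0)\le c_2s$. By negative correlation its conditional variance is at most $K(\tau)c_2s\lesssim(c_2s)^2$. The same holds for $Y_\tau(t)$, and so $\E[(X_\tau Y_\tau(t))^2\,1_{\mathcal E}]\lesssim(c_2s)^4$.

Truncating $X_\tau Y_\tau$ at $c_3s^2$ and letting $L\to\infty$ now gives
\[
\E\min(\hat X\hat Y,c_3)+O(c_2^4/c_3)\ge2a-O(\sqrt{c_1}/c_2)-O(1/\sqrt{c_1}).
\]
Let $c_3$, $c_2$ and $c_1$ tend to infinity in that order. Then $\E\hat X\hat Y\ge2a$, and (\ref{le}) shows that $\hat X\hat Y=2a$ almost surely. Hence $\hat X+\hat Y$ has the law of $\sqrt{(\hat d+\hat\sigma Z)^2+8a}$. By uniform integrability, and since $\mu C\sim2as^2$,
\begin{equation}\label{sum}
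p+q=\E\sqrt{(d+\sigma Z)^2+4\mu C}+o(s).
\end{equation}

By (\ref{pq}), this is (\ref{main}) up to an error $o(s)$. The difference between the two sides of (\ref{main}) has slope at least $L+2b$ in modulus. So $|C-C_*|=o(s/L)$, which is the theorem in this case.

\subsection{Off-centre beads and slow beads}

Suppose that $s\to0$ and $m-k\gg sL$. Fix a large $z$, and lengthen arm A to $m-\lceil zsL\rceil$ sites. By (B) and (\ref{pq}) this can only increase $q$. The new chain has between $L$ and $2L$ links, and section 3.4 applies to it. The right side of (\ref{main}) lies between $d$ and $d+(\sigma^2+4\mu C)/(2d)$, so (\ref{sum}) gives $q\le O(s/z)+o(s)$ for the new chain.

Since $z$ is arbitrary, $q=o(s)$ for the original chain. Then $C$ is of order $1/L$, and $d\gg s$. Both sides of (\ref{sum}) equal $d+o(s)$, and the theorem follows as before.

Finally, suppose that $s$ stays away from zero, so that $rL=O(1)$. Let $C_0,p_0,q_0$ be the mean-field values. They satisfy $C_0=rp_0q_0$ and $p_0,q_0\ge a/(1+rL)$. Take $\tau=L$ and $\psi(w)=\max(-1,\min(1,w/\delta))$. In each arm apply (\ref{max}) with the constant $G=a-C_0R$. As $R\le L$,
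\begin{equation}\label{slow}
\E[w\psi(w)]/L\le C_0\,\E\psi(w)-\E[j\,\psi(w-\varepsilon)].
\end{equation}

The following errors all tend to zero in mean. By (\ref{HN}), $w$ changes by $O(r\sqrt L)$ during a time $\tau$. By (\ref{pair}), $\E_0\,\xi_1\zeta_1(\tau)$ differs from $X_\tau Y_\tau(0)$ by $O(r\sqrt L)$. By (\ref{noise}), $w^{\rm A}$ differs from $X'=X_\tau-p_0$ by $o(1)$, and $w^{\rm B}$ differs from $Y'=Y_\tau-q_0$ by $o(1)$. Adding (\ref{slow}) for the two arms therefore gives
\[
\E\bigl[w^{\rm A}\psi(w^{\rm A})+w^{\rm B}\psi(w^{\rm B})\bigr]\le rL\;\E\bigl[(\psi(X')+\psi(Y'))(p_0q_0-X_\tau Y_\tau)\bigr]+o(1).
\]

The product on the right is at most $\delta$. It is non-positive when $X'$ and $Y'$ have the same sign. For opposite signs, say with $|X'|\le|Y'|$, it vanishes unless $|X'|<\delta$. In that case its first factor has modulus at most one and the sign of $Y'$, while its second factor is $-X_\tau Y'-q_0X'$.

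Since $|w|\le w\psi(w)+\delta$ and $\delta$ is arbitrary, $\E|X'|+\E|Y'|\to0$. Thus $C/r=\E X_\tau Y_\tau+o(1)=p_0q_0+o(1)$, that is, $C\sim C_0$.

It remains to compare $C_0$ with $C_*$. Let $p_*,q_*\ge0$ be given by (\ref{pq}) with $C_*$ in place of $C$. Because $C_*\ln L\to0$, equation (\ref{main}) reduces to $C_*/r=p_*q_*+o(1)$. The product decreases with the current, so $C_*\sim C_0$. This completes the proof.

\section{Dispersion and the Limit of Separability}

When $rL\to\infty$ the result can be made explicit. Write $C=(a-q)/(m+b)$, and take $q$ from (\ref{sum}). There we may replace $C$ by $2a/L$, because far from the centre $q$ and its new expression are both $o(s)$. Uniformly in $k$,
\begin{equation}\label{expl}
C=\frac{a}{L-k}\Bigl[1-\sqrt{\frac{\ln L}{\pi aL}}\;\Phi(z)+o(s)\Bigr],\qquad z=(L-2k)\sqrt{\frac{\pi a}{L\ln L}}\,,
\end{equation}
where
\[
\Phi(z)=\E\sqrt{(z+Z)^2+c}\,-z,\qquad c=2+\frac{2\pi}{r\ln L}\,.
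\]
For fixed $r$ we have $c\to2$, and the mobility of the bead drops out. The cusp of $a/(L-k)$ at the centre is then rounded over about $\sqrt{L\ln L}$ reptons. Mean-field theory gives a width of order $\sqrt{L/r}$.

The function $\Phi(z)+z$ is smallest at $z=0$. So the slowest and fastest velocities in the band of length $L$ are
\begin{equation}\label{band}
C_{\min}=\frac aL\,(1+o(s)),\qquad
C_{\max}=\frac{2a}{L}\Bigl[1-\sqrt{\frac{\ln L}{\pi aL}}\;\Phi(0)+o(s)\Bigr].
\end{equation}
The substitution $Z=\sqrt c\,\sinh\theta$ expresses the constant through modified Bessel functions:
\[
\Phi(0)=\frac{c\,e^{c/4}}{\sqrt{8\pi}}\bigl[\mathrm K_0(c/4)+\mathrm K_1(c/4)\bigr].
\]
At $c=2$ this is about $1.70$. The renormalised rate alone would give $\sqrt2$, and the noise alone $\sqrt{2/\pi}$.

Lengths $L_1<L_2$ are separable when $C_{\min}(L_1)>C_{\max}(L_2)$. By (B), $C_{\max}$ does not increase with the length. There is therefore a sharp threshold $\lambda$, such that separation occurs exactly when $L_2\ge\lambda L_1$. For $rL_1\to\infty$, (\ref{band}) gives
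\begin{equation}\label{lam}
\lambda=2-(1+o(1))\,\Phi(0)\sqrt{\frac{2\ln L_1}{\pi aL_1}}\,.
\end{equation}
For every fixed $r$ this means that $2-\lambda\sim1.35\ldots\sqrt{\ln L_1/(aL_1)}$.

The mean-field prediction is $2-\lambda\sim2/\sqrt{arL_1}$. At fixed $r$ it is too small by the divergent factor $0.68\sqrt{r\ln L_1}$. It agrees with (\ref{lam}) precisely when $r\ln L_1\to0$. The discrepancy has the sign seen in the simulations of \cite{RS}: a chain pulled at its centre moves more slowly than mean-field theory predicts.

For slow beads, with $arL_1\to h\in(0,\infty)$, the theorem justifies the closure at leading order. Put $y=C/(ra^2)$. The slow edge of the first band satisfies $CL_1/a=1-y$, so that $y=1/(1+h)$. The fast edge of the second band satisfies $CL_2/(2a)=1-\sqrt y$. The two edges meet at
\begin{equation}\label{lam2}
\lambda\to\frac{2}{1+(1+h)^{-1/2}}\,.
\end{equation}
Any ratio greater than one can thus be resolved with a slow enough bead. For $L_1=400$, $L_2=500$ and $a=1/2$, this limiting formula gives $1/r>112.5$. That is consistent with the value of about $100$ read off numerically in \cite{RS}.

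\section{Conclusion}

We have found the velocity of a long reptating polymer pulled at an arbitrary point, without a mean-field closure. Near the centre of the chain, the smoothed densities of stored length on the two sides of a mobile bead do not settle at their mean values. Their product is pinned at $\mu C$, while their difference is Gaussian with variance $(2/\pi)C\ln L$. For a bead of fixed mobility, these two facts give a correction to the velocity that is larger than the mean-field one by a factor of order $\sqrt{\ln L}$, and that is independent of the mobility. Equations (\ref{lam}) and (\ref{lam2}) give the resulting limits on separation.

The results are asymptotic. We have not obtained the size of the next correction, which may be smaller only by a power of $\ln L$, so we make no claim of numerical accuracy for short chains. Far from the centre, the theorem shows that the correction is $o(s)$ without evaluating it. As in \cite{RS}, the bead never steps backwards, and bands are compared by their drift alone. Backward steps and the diffusive spreading of the bands remain to be treated.

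\end{document}
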